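\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\prob}{\mathbb P}
\newcommand{\mean}{\mathbb E}
\newcommand{\Prob}{\mathrm P}
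\newcommand{\Mean}{\mathrm E}
\newcommand{\me}{\mathrm e}
\newcommand{\md}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cdeg}{C_{\mathrm{deg}}}

\begin{document}

\title[Sharp conditions for Gaussian heat kernel bounds]{Sharp conditions for Gaussian heat kernel bounds under degenerate conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{39A12, 60J35, 60K37}
\keywords{random conductance model, heat kernel, rearrangement}

\begin{abstract}
We prove two-sided Gaussian heat kernel bounds for the constant speed random walk among ergodic conductances on $\bbZ^d$ under the moment condition $1/p+1/q<2/d$, without any mixing assumption. More generally, we give integral tests on the law of one conductance which decide whether the upper bound ($d\geq2$) or the lower bound ($d\geq3$) holds in all ergodic environments with that marginal. For the variable speed walk we weaken the moment condition for the known upper bound and remove its polynomial correction. The proofs reduce the heat equation to elliptic inequalities by taking extrema in time.
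\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For uniformly elliptic conductances on $\bbZ^d$ the heat kernel has Gaussian bounds from both sides, by the work of Delmotte \cite{De99}. Andres, Deuschel and Slowik \cite{ADS16a} extended the upper bound to ergodic conductances with $\om(e)\in L^p$ and $\om(e)^{-1}\in L^q$, where $1/p+1/q<2/d$. Whether moments alone also give the lower bound was left open there, and the question was raised again by Andres and Halberstam \cite{AH21}. We show that they do, under the same condition. We also replace this condition by integral tests, and construct environments showing that the tests are sharp. It turns out that the upper and the lower bound have different thresholds.

\subsection{Setting and Results}
Throughout, $G=(V,E)$ is an infinite connected graph with degrees at most $\Cdeg$, and $o\in V$ is an arbitrary base point. We write $|x|$ for the graph distance from $o$ to $x$, $B(n)=\{x:|x|\leq n\}$, and $\|f\|_{p,B(n)}$ for the $L^p$-norm under the uniform distribution on $B(n)$. The endpoints of an edge $e$ are called $e^\pm$, and $\nabla f(e)=f(e^+)-f(e^-)$. The geometric hypothesis is the one of \cite{ADS16a}.

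\begin{assumption}\label{ass:graph}
There are $d'\geq d\geq2$, constants $C_{\mathrm{reg}},C_{\mathrm S}$ and an integer $N\geq1$ such that for every integer $n\geq N$ we have $C_{\mathrm{reg}}^{-1}n^d\leq|B(n)|\leq C_{\mathrm{reg}}n^d$, and every $v$ supported in $B(n)$ satisfies
\[
\Big(\sum_{x}|v(x)|^{\frac{d'}{d'-1}}\Big)^{\frac{d'-1}{d'}}\leq C_{\mathrm S}\,n^{1-d/d'}\sum_{e}|\nabla v(e)|.
\]
\end{assumption}

For lower bounds we also need a weak Poincar\'e inequality: for some integer $C_{\mathrm P}$, all $n\geq N$ and all $f$,
\begin{equation}\label{eq:poincare}
\sum_{x\in B(n)}\big|f(x)-(f)_{B(n)}\big|\leq C_{\mathrm P}\,n\sum_{e\subset B(C_{\mathrm P}n)}|\nabla f(e)|,
\end{equation}
where $(f)_{B(n)}$ is the average of $f$. On $\bbZ^d$ all of this holds with $d'=d$ and any $N$.

Given conductances $\om\colon E\to(0,\infty)$, put
\[
\mu(x)=\sum_{y\sim x}\om(x,y),\qquad \nu(x)=\sum_{y\sim x}\om(x,y)^{-1}.
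\]
Let $X$ be the minimal Markov chain with generator
\[
\cL f(x)=\frac1{\theta(x)}\sum_{y\sim x}\om(x,y)\big(f(y)-f(x)\big),
\]
where either $\theta=\mu$ (the \emph{constant speed random walk}, CSRW) or $\theta\equiv1$ (the \emph{variable speed random walk}, VSRW). Its heat kernel is $p^\om_\theta(t,x,y)=\Prob_x[X_t=y]/\theta(y)$, and we write $q^\om=p^\om_\mu$. Let $d_\theta$ be the graph distance for the CSRW, and the path metric with edge lengths $1\wedge\om(e)^{-1/2}$ for the VSRW. The decay in space will be measured by
\[
\Psi(t,r)=r\log(1+r/t),
\]
which is comparable to $r^2/t$ for $r\leq t$ and to $r(1\vee\log(r/t))$ for $r\geq t$.

For a random variable $f\geq0$ let $f^*(s)=\inf\{a\geq0:\prob[f>a]\leq s\}$ be its decreasing rearrangement, and let $f^{**}(s)=s^{-1}\int_0^sf^*$. For $\de\in(0,1]$ define
\[
I_\de(f,g)=\int_0^\de s^{2/d'}f^{**}(s)g^*(s)\frac{\md s}s,\qquad
J_\de(f,g)=\int_0^\de\big(s^{2/d'}f^{**}(s)g^{**}(s)\big)^{1/2}\frac{\md s}s.
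\]
The functions $s^{2/d'-1}f^{**}$ and $f^{**}g^{**}$ are non-increasing, and this gives
\begin{equation}\label{eq:IJ}
\de^{2/d'}f^{**}(\de)g^{**}(\de)\leq I_\de(f,g)\leq J_\de(f,g)^2.
\end{equation}
For a function $f$ on $V$ we denote by $f_n$ its value at a uniformly chosen point of $B(n)$.

\begin{assumption}\label{ass:int}
There are $K<\infty$, $\gamma\in[0,2/(d'-1))$ and a non-decreasing $\Phi\colon(0,1]\to(0,\infty)$ with $\Phi(0+)=0$ such that for all $n\geq N$ and $\de\in(0,1]$:
\begin{enumerate}[(i)]
\item $\|\mu\|_{1,B(n)}\leq K$ and $\|\nu\|_{1,B(n)}\leq K$;
\item $I_\de(\theta_n,\nu_n)\leq\Phi(\de)$;
\item $\mu_n^{**}(\de)\,\nu_n^{**}(\de)\leq K\de^{-\gamma}$.
\end{enumerate}
\end{assumption}

For the CSRW, (iii) follows from (ii) and \eqref{eq:IJ} with $\gamma=2/d'$, after enlarging $K$. In the next two theorems $\ve>0$ is arbitrary. The constants $c_i$ depend on $\ve$, on $\Phi$ and on the constants in the hypotheses, but not on $N$ or $o$.

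\begin{theorem}\label{thm:upper}
Under Assumptions~\ref{ass:graph} and~\ref{ass:int}, the CSRW and the VSRW satisfy, for all $t\geq N^{2+\ve}$ and $y\in V$,
\begin{equation}\label{eq:upper}
p^\om_\theta(t,o,y)\leq c_1t^{-d/2}\exp\big(-c_2\Psi(t,d_\theta(o,y))\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\theta=\mu$, and suppose that Assumptions~\ref{ass:graph}, \ref{ass:int} and \eqref{eq:poincare} hold. Let $t\geq2N^{2+\ve}$.
\begin{enumerate}[(i)]
\item For each $M\geq1$ there is $c_3(M)>0$ such that $q^\om(t,o,y)\geq c_3(M)t^{-d/2}$ whenever $|y|\leq M\sqrt t$.
\item If in addition $J_\de(\mu_n,\nu_n)^2\leq\Phi(\de)$ for all $n\geq N$ and $\de\in(0,1]$, then for all $y\in V$,
\begin{equation}\label{eq:lower}
q^\om(t,o,y)\geq c_4t^{-d/2}\exp\big(-c_5\Psi(t,|y|)\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:pq}
Suppose that $\|\mu\|_{p,B(n)}$ and $\|\nu\|_{q,B(n)}$ are bounded for $n\geq N$, where $p,q\in[1,\infty]$. By H\"older's inequality, $f_n^{**}(s)\leq s^{-1/p}\|f\|_{p,B(n)}$. Hence all our conditions on the weights hold for the CSRW if $1/p+1/q<2/d'$, which is the hypothesis of \cite{ADS16a}. For the VSRW, Assumption~\ref{ass:int} holds as soon as
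\begin{equation}\label{eq:pqV}
\frac1p+\frac1q<\frac2{d'-1}\qquad\text{and}\qquad q>\frac{d'}2.
\end{equation}
\end{remark}

Now let $G=\bbZ^d$, $d'=d\geq2$ and $o=0$. Let the conductances be random, with a law $\prob$ that is stationary and ergodic under the shifts of $\bbZ^d$. The following lemma is proved in Appendix~\ref{app:ergodic}.

\begin{lemma}\label{lem:ergodic}
If $I_1(\mu(0),\nu(0))<\infty$, then $\prob$-a.s.\ the CSRW satisfies Assumption~\ref{ass:int}, with a random $N$ and deterministic $K,\Phi$. If $J_1(\mu(0),\nu(0))<\infty$, the same is true of the additional hypothesis in Theorem~\ref{thm:lower}(ii).
\end{lemma}

Let $\xi$ be a positive random variable with law $F$ and quantile function $Q$. Put
\[
I(F)=I_1(\xi,\xi^{-1}),\qquad J(F)=J_1(\xi,\xi^{-1}),\qquad\Lambda(s)=\frac{Q(1-s)}{Q(s)}.
\]
Let $\mathcal P(F)$ be the set of stationary ergodic laws under which each $\om(e)$ has law $F$. We say that \eqref{eq:upper} or \eqref{eq:lower} \emph{holds eventually} for $\om$ if there are positive constants with which it holds for the CSRW, for all large $t$ and all $y$.

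\begin{theorem}\label{thm:sharp}
Let $d\geq2$ and $\mean[\xi+\xi^{-1}]<\infty$.
\begin{enumerate}[(i)]
\item If $I(F)<\infty$, then \eqref{eq:upper} holds eventually, $\prob$-a.s., for every $\prob\in\mathcal P(F)$. If $I(F)=\infty$, this event has probability zero for some $\prob\in\mathcal P(F)$.
\item If $J(F)<\infty$, then \eqref{eq:lower} holds eventually, $\prob$-a.s., for every $\prob\in\mathcal P(F)$. If $\int_0^1s^{1/d-1}\Lambda(s)^{1/2}\md s=\infty$, this event has probability zero for some $\prob\in\mathcal P(F)$.
\item For $d\geq3$,
\[
I(F)<\infty\iff\int_0^1s^{2/d}\Lambda(s)\frac{\md s}s<\infty,\qquad
J(F)<\infty\iff\int_0^1\sqrt{s^{2/d}\Lambda(s)}\,\frac{\md s}s<\infty.
\]
\end{enumerate}
In the positive statements the constants are deterministic.
\end{theorem}

For moment conditions this gives a complete answer in every dimension, including the critical line.

\begin{corollary}\label{cor:moments}
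Let $d\geq2$ and $p,q\in(1,\infty]$. Consider the stationary ergodic laws with $\om(e)\in L^p$ and $\om(e)^{-1}\in L^q$ for all $e$.
\begin{enumerate}[(i)]
\item The bound \eqref{eq:upper} holds eventually, a.s.\ under each of them, if and only if either $1/p+1/q<2/d$, or $d=2$ and $1/p+1/q=1$.
\item The bound \eqref{eq:lower} holds eventually, a.s.\ under each of them, if and only if $1/p+1/q<2/d$.
\end{enumerate}
\end{corollary}

Let us compare these statements with earlier work. Two-sided bounds were proved for percolation clusters in \cite{Ba04}, and for the VSRW among i.i.d.\ conductances bounded from below in \cite{BD10}. The result closest to Theorem~\ref{thm:lower} is that of Andres and Halberstam \cite{AH21}. It requires higher moments together with one of four correlation assumptions, such as finite range dependence or a spectral gap, and it covers $t\geq N(\om)(1\vee|y|)$. In return it gives a tail bound on $N(\om)$, which we do not obtain. Near-diagonal bounds under $1/p+1/q<2/d$ are contained in \cite{ADS16}. That traps can destroy Gaussian behaviour is known from \cite{BBHK08} and \cite[Theorem~5.4]{ADS16}; the latter identifies $2/d$ as the critical value for the local limit theorem.

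The upper bounds of \cite{ADS16a} were corrected and extended to general speed measures in \cite{ADS19}. For the VSRW they require $1/p+1/q<2/d'$, and they contain an additional power of $1+|y|/\sqrt t$. Since $d_\theta$ may be much smaller than the graph distance, the exponential does not absorb this factor. Theorem~\ref{thm:upper} removes it, at the small price of starting at time $N^{2+\ve}$ rather than $N^2$. Condition \eqref{eq:pqV} is due to Bella and Sch\"affner \cite{BS22}, who proved under it a local limit theorem and an on-diagonal bound for the VSRW on $\bbZ^d$. For other anchored upper bounds see \cite{MO16,KR22,ACSY26}.

\begin{remark}
Two questions are not settled here. For $d=2$ the two conditions in Theorem~\ref{thm:sharp}(ii) need not be complementary. They are if $f^{**}\leq cf^*$ near zero for $f=\xi^{\pm1}$, for instance for regularly varying tails with exponents larger than one. Also, we prove no lower bound for the VSRW.
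\end{remark}

\subsection{The method}
We use neither a parabolic Moser iteration nor a chain of Harnack inequalities. Let $u(t,x)=p_\theta^\om(t,o,x)$. The maximum over $t$ of $\me^{-\la t}u(t,\cdot)$ is a subsolution of $\cL w=\la w$ away from $o$. Hence an elliptic maximal inequality and a bound on mean exit times suffice for the upper estimate. Likewise, a suitable minimum over $t$ is a supersolution $m$. On balls around $o$ the average of $|\nabla\log m|$ is then of order $\sqrt\la$, and the condition on $J$ turns this into $-\log m(y)\leq c\sqrt\la\,(|y|+\sqrt t)$. Taking $\sqrt\la$ of order $(|y|+\sqrt t)/t$ gives the lower estimate. Only balls centred at $o$ occur, which is why no mixing is needed.

Several ingredients are borrowed. The subharmonicity of heat flow maximal functions was exploited, for a different purpose, by Carneiro and Svaiter \cite{CS13}. The exit time bound is a discrete form of the symmetrization estimates of Alvino and Trombetti \cite{AT78}. The maximal inequality combines De~Giorgi's iteration with the idea of Bella and Sch\"affner \cite{BS21} of placing cut-off functions on well chosen spheres. We use thin shells in place of spheres, so that no Sobolev inequality on spheres is needed. Exponential weights go back to Agmon and Davies, see \cite{Da93}, and logarithmic energy estimates to Moser \cite{Mo61}.

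Theorems~\ref{thm:upper}, \ref{thm:lower} and \ref{thm:sharp} are proved in Sections~\ref{sec:upper}, \ref{sec:lower} and \ref{sec:sharp}. The appendices contain the proof of Lemma~\ref{lem:ergodic} and two elementary inequalities. The letter $c$ stands for positive constants whose value may vary, and radii of balls are integers.

\section{Gaussian upper bounds}\label{sec:upper}

In this section Assumptions~\ref{ass:graph} and~\ref{ass:int} are in force. Let $\|\cdot\|$ be the norm of $\ell^2(V,\theta)$, and let
\[
\cE(f,g)=\sum_e\om(e)\nabla f(e)\nabla g(e),\qquad\cE(f)=\cE(f,f).
\]
Thus $\cE(f,g)=-\sum_x\theta(x)g(x)\cL f(x)$ if $g$ has finite support. We write $f(A)=\sum_{x\in A}f(x)$, and $\tau_A$ for the exit time from $A$.

Let $n\geq N$, and let $A\subset B(n)$ have \emph{density} $s=|A|/|B(n)|$. If $v$ is supported in $B(n)$ and $v\geq a$ on $A$, then by the Sobolev inequality
\begin{equation}\label{eq:sob}
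a\,s^{1-1/d'}\leq\frac{cn}{|B(n)|}\sum_e|\nabla v(e)|.
\end{equation}
For arbitrary $v$ and $f\geq0$,
\begin{equation}\label{eq:CS}
\sum_{e\cap A\neq\emptyset}|\nabla v(e)|\leq\nu(A)^{1/2}\cE(v)^{1/2},\qquad f(A)\leq|B(n)|\,sf_n^{**}(s).
\end{equation}
Finally, $1/\theta\leq1\vee\nu$ and Assumption~\ref{ass:int}(i) give
\begin{equation}\label{eq:L1L2}
\|f\|_{1,B(n)}\leq cn^{-d/2}\|f\|,\qquad\theta(B(n))\leq cn^d,\qquad1/\theta(o)\leq cN^d.
\end{equation}

\subsection{A-priori estimates}

\begin{lemma}\label{lem:cacc}
Let $\eta$ have finite support, let $\la\geq0$, and let $w\geq0$ satisfy $\cL w\geq\la w$ on the support of $\eta$. Then
\[
\cE(\eta w)+\la\|\eta w\|^2\leq\sum_e\om(e)w(e^+)w(e^-)|\nabla\eta(e)|^2.
\]
\end{lemma}

\begin{proof}
Expanding edge by edge shows that the right-hand side equals $\cE(\eta w)-\cE(w,\eta^2w)$. Moreover, $\cE(w,\eta^2w)\leq-\la\|\eta w\|^2$.
\end{proof}

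\begin{lemma}\label{lem:exit}
If $n\geq N$ and $A\subset B(n)$ has density at most $\de$, then
\[
\max_x\Mean_x[\tau_A]\leq c\,\Phi(\de)n^2.
\]
\end{lemma}

\begin{proof}
The function $\phi(x)=\Mean_x[\tau_A]$ satisfies $\cL\phi=-1$ on $A$ and vanishes elsewhere. Let $\phi_{(1)}\geq\phi_{(2)}\geq\dots$ be its values, with multiplicity. For $j\geq0$ with $2^j\leq|A|$ put
\[
a_j=\phi_{(2^j)}-\phi_{(2^{j+1})},\qquad v_j=(\phi-\phi_{(2^{j+1})})_+\wedge a_j,\qquad A_j=\{\phi>\phi_{(2^{j+1})}\},
\]
and $s_j=2^j/|B(n)|$. Then $v_j=a_j$ at $2^j$ or more points, $|A_j|<2^{j+1}$, and $\sum_j|\nabla v_j|=|\nabla\phi|$. Set
\[
r_j=\sum_{e:\,\nabla\phi(e)\neq0}\frac{|\nabla v_j(e)|}{\om(e)|\nabla\phi(e)|}.
\]
Since $\sum_e\om|\nabla v_j||\nabla\phi|=\cE(\phi,v_j)\leq a_j\theta(A_j)$, the Cauchy--Schwarz inequality gives $(\sum_e|\nabla v_j|)^2\leq r_ja_j\theta(A_j)$. By \eqref{eq:CS}, $\theta(A_j)\leq2|B(n)|s_j\theta_n^{**}(s_j)$. Hence \eqref{eq:sob} yields
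\[
a_j\leq cn^2g(s_j)\frac{r_j}{|B(n)|},\qquad\text{where }g(s)=s^{2/d'-1}\theta_n^{**}(s).
\]
The sets $A_j$ increase, so $\sum_{i\leq j}r_i\leq\nu(A_j)\leq2|B(n)|\int_0^{s_j}\nu_n^*$. As $g$ is non-increasing, summation by parts gives, with $s_{-1}=0$,
\[
\max\phi=\sum_ja_j\leq cn^2\sum_jg(s_j)\int_{s_{j-1}}^{s_j}\nu_n^*(s)\,\md s\leq cn^2I_\de(\theta_n,\nu_n).\qedhere
\]
\end{proof}

\subsection{Maximal inequality for subharmonic functions}
In this subsection $n\geq N$, $0<\ell\leq n$, and $\si\colon V\to\bbR$ is a function with
\[
|\nabla\si|\leq1\qquad\text{and}\qquad D:=\{\si\leq\ell\}\subset B(n).
\]

\begin{lemma}\label{lem:growth}
There are $c_*,\kappa>0$ with the following property. If $\cL w\geq0$ and $w\leq1$ on $D$, and $D\cap\{w>0\}$ has density at most $c_*(\ell/n)^\kappa$, then $w\leq1/2$ on $\{\si\leq0\}$.
\end{lemma}

\begin{proof}
Since $\gamma<2/(d'-1)$, we can fix $\rho$ slightly larger than $d'-1$ such that
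\[
\zeta:=\frac{1+\rho}{d'}-\max\Big\{1,\frac{\rho\gamma}2\Big\}>0.
\]
Fix a multiple $b$ of $20$ with $b^\zeta\geq800$. With a large constant $C_1$, on which the constants $c$ below do not depend, put
\[
M_j=b^j\big\lceil(C_1n/\ell)^{1/\zeta}\big\rceil,\qquad h_j=\frac\ell{M_j},\qquad m_j=\frac{M_j}{20^j},\qquad k_j=\frac{1-2^{-j}}2.
\]
Then
\begin{equation}\label{eq:Mj}
M_j^\zeta\geq C_1\,800^j\,n/\ell.
\end{equation}
We take $\kappa=(1+\rho)/\zeta$, and $c_*$ so small that $D\cap\{w>0\}$ has density at most $M_0^{-1-\rho}$.

We claim that for $j=0$, and for every $j\geq1$ with $h_j\geq1$, there is a family $\cI_j$ of $m_j$ disjoint intervals $(a,a+h_j]\subset(0,\ell]$ such that
\[
A_j=\Big\{x:\si(x)\in\bigcup\cI_j,\ w(x)>k_j\Big\}\quad\text{has density}\quad s_j\leq M_j^{-\rho}.
\]
For $j=0$ take the partition of $(0,\ell]$. Suppose that $\cI_j$ is given and $h_{j+1}\geq1$. Cut its intervals into pieces of length $5h_{j+1}$. There are $4m_{j+1}$ pieces. Call the $2m_{j+1}$ leftmost ones \emph{lower} and the others \emph{upper}. Let $v=(w-k_j)_+$, so that $\cL v\geq0$ on $D$.

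Consider the continuous function on $\bbR$ which decreases from $1$ to $0$, with one constant slope on the middle fifths of the upper pieces and slope zero elsewhere. Let $\eta$ be its composition with $\si$. Then $|\nabla\eta|\leq20^{j+1}/\ell$. Since $h_{j+1}\geq1$, the function $\si$ maps both endpoints of any edge with $\nabla\eta\neq0$ into an upper piece. Hence Lemma~\ref{lem:cacc} gives
\[
\cE(\eta v)\leq c\,400^j\ell^{-2}\mu(A_j).
\]

For a lower piece $P$, let $\chi_P$ be the function of $\si$ which is $1$ on the middle fifth of $P$, falls linearly to $0$ across the two adjacent fifths, and vanishes elsewhere. Both endpoints of any edge with $\nabla(\chi_Pv)\neq0$ lie in $\si^{-1}(P)$, where $\eta=1$. By \eqref{eq:CS} and Assumption~\ref{ass:int}(iii),
\begin{equation}\label{eq:shells}
\sum_P\sum_e|\nabla(\chi_Pv)|\leq\nu(A_j)^{\frac12}\cE(\eta v)^{\frac12}+\frac{\Cdeg|A_j|}{h_{j+1}}
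\leq c\,20^j\frac{|B(n)|}\ell\big(s_j^{1-\gamma/2}+M_js_j\big).
\end{equation}
Let $a_P$ be the density of the set on which $w>k_{j+1}$ and $\si$ lies in the middle fifth of $P$. On this set $\chi_Pv\geq2^{-j-2}$, so by \eqref{eq:sob}
\[
\Sigma:=\sum_Pa_P^{1-1/d'}\leq c\,40^j\frac n\ell\big(s_j^{1-\gamma/2}+M_js_j\big).
\]
Let $\cI_{j+1}$ consist of the middle fifths of the $m_{j+1}$ lower pieces with the smallest $a_P$. Each of these has $a_P^{1-1/d'}\leq\Sigma/m_{j+1}$. Using $s_j\leq M_j^{-\rho}$, the definition of $\zeta$ and \eqref{eq:Mj}, we get
\[
s_{j+1}^{1-1/d'}\leq m_{j+1}^{-1/d'}\Sigma\leq c\,800^j\frac n\ell M_j^{-\rho(1-1/d')-\zeta}\leq\frac c{C_1}M_{j+1}^{-\rho(1-1/d')}.
\]
For large $C_1$ this proves the claim.

Let $j\geq0$ be the first index with $h_{j+1}<1$. Then $M_j>\ell/b$, and \eqref{eq:Mj} gives $M_j^{1+\zeta}\geq C_1800^jn/b$. As $1+\rho\geq d(1+\zeta)$, we have $M_j^{1+\rho}>20^j|B(n)|$ if $C_1$ is large. If $j=0$, this forces $D\cap\{w>0\}=\emptyset$. If $j\geq1$, it gives $|A_j|<m_j$, so $w\leq1/2$ on $\{a<\si\leq a+h_j\}$ for some interval of $\cI_j$. Since $h_j\geq1$, this set contains the outer boundary of the finite set $\{\si\leq a\}$. The maximum principle completes the proof.
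\end{proof}

\begin{prop}\label{prop:max}
If $w\geq0$ and $\cL w\geq0$ on $D$, then
\[
\max_{\{\si\leq0\}}w\leq c\,(n/\ell)^\kappa\|w\one_D\|_{1,B(n)}.
\]
\end{prop}

\begin{proof}
Let $W(r)=\max_{\{\si\leq r\}}w$; we may assume $W(0)>0$. For $0\leq r<r'\leq\ell$ put $H=c_*^{-1}(n/(r'-r))^\kappa\|w\one_D\|_{1,B(n)}$. By Markov's inequality, Lemma~\ref{lem:growth} applies to $(w-H)/W(r')$, with $\si-r$ and $r'-r$ in place of $\si$ and $\ell$. Thus $W(r)\leq H+W(r')/2$. Iterate this along $r_k=\ell(1-\alpha^k)$, where $\alpha^\kappa=3/4$.
\end{proof}

\subsection{Heat kernel bounds}
Let $u_t(x)=u(t,x)=p_\theta^\om(t,o,x)=\Prob_x[X_t=o]/\theta(o)$. Then $\partial_tu=\cL u$. The semigroup property and the spectral theorem give
\begin{equation}\label{eq:time}
\|u_t\|^2=u(2t,o),\qquad\|\partial_tu_t\|\leq\frac2t\|u_{t/2}\|=\frac2t\,u(t,o)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:runmax}
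For $\la\geq0$ and $T>0$, the function $w_{\la,T}=\max_{0\leq t\leq T}\me^{-\la t}u_t$ satisfies $\cL w_{\la,T}\geq\la w_{\la,T}$ on $V\setminus\{o\}$.
\end{lemma}

\begin{proof}
Let $x\neq o$. As $u(0,x)=0$, the maximum at $x$ is attained at some $t>0$, and there $\partial_tu(t,x)\geq\la u(t,x)$. Since $w_{\la,T}\geq\me^{-\la t}u_t$ with equality at $x$, we obtain $\cL w_{\la,T}(x)\geq\me^{-\la t}\cL u_t(x)\geq\la w_{\la,T}(x)$.
\end{proof}

\begin{prop}\label{prop:poly}
Let $Z(R)=\sup\{u(t,x):|x|\vee\sqrt t\geq R\}$. Then $Z(R)\leq cR^{-d}$ for all real $R\geq N^{1+\ve/2}$.
\end{prop}

\begin{proof}
We first show that for integers $R\geq N$ and $\de\in(0,1)$,
\begin{equation}\label{eq:rec}
Z(4R)\leq c\,\de Z(R)+c_\de R^{-d/2}Z(\de R)^{1/2},
\end{equation}
where only $c_\de$ depends on $\de$. Let $T=16R^2$, $\la=(\de R)^{-2}$ and $\bar u=\max_{1/\la\leq t\leq T}u_t$. By \eqref{eq:time},
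\begin{equation}\label{eq:ubar}
\|\bar u\|\leq\|u_{1/\la}\|+\int_{1/\la}^T\|\partial_tu_t\|\,\md t\leq c_\de Z(\de R)^{1/2}.
\end{equation}
Put $D=\{3R\leq|x|\leq5R\}$. Apply Lemma~\ref{lem:cacc} to $w_{\la,T}$, with a piecewise linear function of $|x|$ which equals $1$ on $D$ and vanishes unless $R<|x|<7R$. This gives $\|w_{\la,T}\one_D\|^2\leq c\de^2R^dZ(R)^2$. Now $w_{0,T}\leq\me\,w_{\la,T}+\bar u$. Proposition~\ref{prop:max} with $\si(x)=\big||x|-4R\big|$, $\ell=R$ and $n=5R$, together with \eqref{eq:L1L2}, shows that
\[
W:=\max_{|x|=4R}w_{0,T}(x)\leq c\,\de Z(R)+c_\de R^{-d/2}Z(\de R)^{1/2}.
\]
By the strong Markov property at the hitting time of $B(4R)$, we have $u(t,x)\leq W$ for all $t\leq T$ and $|x|\geq4R$.

Next let $A=\{x:|x|<4R,\ \bar u(x)>H\}$, where $H=c_\de'R^{-d/2}Z(\de R)^{1/2}$. By \eqref{eq:L1L2} and \eqref{eq:ubar}, the density of $A$ in $B(4R)$ is at most $c_\de/c_\de'$. By Lemma~\ref{lem:exit} we can choose $c_\de'$ so that $\Prob_x[\tau_A>R^2]\leq\de$ for all $x$. Stopping the martingale $u(T-s,X_s)$ at $s=\tau_A\wedge R^2$ gives
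\[
u(T,x)\leq H+W+\de Z(R),\qquad|x|<4R.
\]
Since $\sup_xu(t,x)$ is non-increasing in $t$, this proves \eqref{eq:rec}.

Put $z_j=(4^jN)^dZ(4^jN)$ for $j\in\bbZ$, and $a=4^{-4d/\ve}$. Take $\de=4^{-m}$ with $m$ large. Then \eqref{eq:rec} and Young's inequality give
\[
z_{j+1}\leq\tfrac13az_j+\tfrac13a^{m+1}z_{j-m}+C_2,\qquad j\geq0.
\]
For $j\leq0$ we have $z_j\leq M:=N^d/\theta(o)\leq cN^{2d}$. By induction, $z_j\leq3C_2+Ma^j$ for all $j$. If $4^jN\leq R<4^{j+1}N$ and $R\geq N^{1+\ve/2}$, then $a^{j+1}\leq N^{-2d}$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $r=d_\theta(o,y)$ and $R=|y|\geq r$. If $r\leq8\sqrt t$, then $\Psi(t,r)\leq64$ and Proposition~\ref{prop:poly} suffices. So let $r>8\sqrt t$. For $a>0$ put
\[
\psi(x)=a\big((d_\theta(o,x)\wedge r)-r/4\big)_+,\qquad\la=4\Cdeg(\cosh a-1),\qquad w=w_{\la,t}.
\]
Edges with $\nabla\psi\neq0$ lie in $U=\{d_\theta(o,\cdot)\geq r/8\}$. On $U$ we have $|x|\geq r/8$ and $w(x)\leq c|x|^{-d}$, by Proposition~\ref{prop:poly}. Summing over dyadic annuli gives $\|w\one_U\|\leq cr^{-d/2}$.

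Lemma~\ref{lem:cacc} applies to $w$ and the bounded function $\eta=\me^\psi-1$, which vanishes at $o$. Indeed, we may multiply $\eta$ by a linear cut-off $\chi$ between $B(n)$ and $B(2n)$ and let $n\to\infty$, because $\sum_e\om\,w(e^+)w(e^-)|\nabla\chi|^2\leq cn^{-d-2}$. We have
\[
|\nabla\eta(e)|^2=2\me^{\psi(e^+)+\psi(e^-)}(\cosh\nabla\psi(e)-1),\qquad
\sum_{e\ni x}\om(e)(\cosh\nabla\psi(e)-1)\leq\frac\la4\theta(x).
\]
For the VSRW the second bound uses $\cosh(\alpha a)-1\leq\alpha^2(\cosh a-1)$ for $\alpha\in[0,1]$. It follows that
\[
\|\eta w\|\leq\tfrac12\|\me^\psi w\one_U\|\leq\tfrac12\|\eta w\|+\tfrac12\|w\one_U\|,
\]
and hence $\|\me^\psi w\one_U\|\leq cr^{-d/2}$.

Apply Proposition~\ref{prop:max} with $\si(x)=d_\theta(y,x)\vee(|x|-R)$, $\ell=r/4$ and $n=2R$. On $\{\si\leq\ell\}$ we have $d_\theta(o,\cdot)\geq3r/4$ and $\psi\geq ar/2$. By \eqref{eq:L1L2},
\[
w(y)\leq c\,(R/r)^{\kappa+d}R^{-d}\me^{-ar/2}.
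\]
We also know that $w(y)\leq cR^{-d}$. The geometric mean of these two bounds, with weight $\vartheta=d/(\kappa+d)$ on the first, is $cr^{-d}\me^{-\vartheta ar/2}$. Therefore
\[
u(t,y)\leq\me^{\la t}w(y)\leq c\,t^{-d/2}\exp\big(2\Cdeg a^2\me^at-\vartheta ar/2\big).
\]
Choose $a=\beta\log(1+r/t)$ with $\beta=\vartheta/(8\Cdeg)$. Since $\sqrt{1+z}\log(1+z)\leq z$ for $z\geq0$, we have $a\me^a\leq\beta r/t$. So the exponent is at most $-\vartheta ar/4=-\vartheta\beta\Psi(t,r)/4$.
\end{proof}

\begin{remark}
For the CSRW with $\gamma<2/d'$, as in \cite{ADS16a}, it is enough that $G$ be locally finite. In \eqref{eq:shells} one bounds the sum of the degrees over $A_j$ by $(\mu(A_j)\nu(A_j))^{1/2}$, and one takes $\zeta=(1+\rho)/d'-1-\rho\gamma/2$ with $\rho$ large. In the last proof $\Cdeg$ may be replaced by $1$. The degree bound is not used elsewhere.
\end{remark}

\section{Gaussian lower bounds for the CSRW}\label{sec:lower}

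From now on $\theta=\mu$. In this section we work under the hypotheses of Theorem~\ref{thm:lower}.

\subsection{A-priori estimates for the logarithm of a supersolution}

\begin{lemma}\label{lem:log}
Let $\la\geq0$, let $m>0$ satisfy $\cL m\leq\la m$, and put $f=-\log m$.
\begin{enumerate}[(i)]
\item For $\eta\geq0$ with finite support,
\[
\sum_e\om(e)\big(\eta(e^+)\wedge\eta(e^-)\big)^2|\nabla f(e)|^2\leq2\la\|\eta\|^2+4\cE(\eta).
\]
Here $\cL m\leq\la m$ is needed only on the support of $\eta$, and $m>0$ only there and at adjacent vertices.
\item Let $|\nabla\psi|\leq L$. Let $A$ be finite, with $f>\psi$ on $A$ and $f\leq\psi$ on its outer boundary. Then $v=(f-\psi)\one_A$ satisfies $\cE(v)\leq24(\la+L^2)\mu(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis reads
\begin{equation}\label{eq:HJ}
\sum_{y\sim x}\om(x,y)\big(\me^{f(x)-f(y)}-1\big)\leq\la\mu(x).
\end{equation}
Multiplying by a finitely supported $\phi\geq0$ and summing, we obtain
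\[
\sum_e\om(e)\Big(\phi(e^+)\big(\me^{\nabla f(e)}-1\big)+\phi(e^-)\big(\me^{-\nabla f(e)}-1\big)\Big)\leq\la\sum_x\mu(x)\phi(x).
\]
For (i) take $\phi=\eta^2$ and use \eqref{eq:el1}. For (ii) take $\phi=v\wedge1$. Only edges meeting $A$ contribute, and we orient them so that $v(e^+)\geq v(e^-)$. Then $e^+\in A$ and $\nabla f(e)\geq\nabla v(e)-L$. So \eqref{eq:el2} gives $\cE(v)/8\leq(\la+3L^2)\mu(A)$.
\end{proof}

By (i) with a linear cut-off, the Cauchy--Schwarz inequality and Assumption~\ref{ass:int}(i),
\begin{equation}\label{eq:gradlog}
\sum_{e\subset B(n)}|\nabla f(e)|\leq cn^{d-1}\big(1+n\sqrt\la\big),\qquad n\geq N.
\end{equation}
Note also that \eqref{eq:HJ} implies $\cL f\geq-\la$.

\subsection{Maximal inequalities for the logarithm}

\begin{lemma}\label{lem:linear}
Let $n\geq N$, $\de\in(0,1]$, $\la\geq0$, and let $f\geq0$ satisfy $\cL f\geq-\la$ on $B(2n)$. Then
\[
\max_{B(n)}f\leq c\,\de^{-1}\|f\|_{1,B(2n)}+c\,\Phi(\de)\la n^2.
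\]
Assumptions~\ref{ass:graph} and~\ref{ass:int} are needed only for the ball $B(2n)$.
\end{lemma}

\begin{proof}
Let $k=\de^{-1}\|f\|_{1,B(2n)}$ and $A=B(2n)\cap\{f>k\}$, a set of density at most $\de$. The function $w(x)=(f(x)-k-\la\Mean_x[\tau_A])_+$ satisfies $\cL w\geq0$ on $A$, and also on $B(2n)\setminus A$, where it vanishes. As $w\leq f$, Proposition~\ref{prop:max} gives $\max_{B(n)}w\leq c\|f\|_{1,B(2n)}$. Now use Lemma~\ref{lem:exit}.
\end{proof}

The term $\la n^2$ is too large to give a Gaussian bound. The full strength of \eqref{eq:HJ} reduces it to its square root.

\begin{lemma}\label{lem:sqrt}
Assume the hypothesis of Theorem~\ref{thm:lower}(ii). If $f$ is as in Lemma~\ref{lem:log} and $f\geq0$, then for $n\geq N$,
\[
\max_{B(n)}f\leq c\|f\|_{1,B(2n)}+cn\sqrt\la+\frac14\max_{B(2n)}f.
\]
\end{lemma}

\begin{proof}
Let $W=\max_{B(2n)}f$ and
\[
\psi(x)=\de^{-1}\|f\|_{1,B(2n)}+W(|x|/n-1)_+,\qquad v=(f-\psi)_+\one_{B(2n)}.
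\]
The support $A$ of $v$ has density at most $\de$ in $B(2n)$, and it avoids $\{|x|=2n\}$. Let $v_{(1)}\geq v_{(2)}\geq\dots$ be the values of $v$. For $2^j\leq|A|$ put $s_j=2^j/|B(2n)|$. Apply Lemma~\ref{lem:log}(ii) with $\psi+v_{(2^{j+1})}$, $L=W/n$ and the set $\{v>v_{(2^{j+1})}\}$, which has fewer than $2^{j+1}$ points. Together with \eqref{eq:sob} and \eqref{eq:CS} this gives
\[
v_{(2^j)}-v_{(2^{j+1})}\leq c\big(n\sqrt\la+W\big)\,s_j^{1/d'}\big(\mu_{2n}^{**}(s_j)\nu_{2n}^{**}(s_j)\big)^{1/2}.
\]
Sum over $j$, comparing the $j$-th term with an integral over $[s_j/2,s_j]$. We get $\max v\leq c(n\sqrt\la+W)J_\de(\mu_{2n},\nu_{2n})$. It remains to fix $\de$ with $c\,\Phi(\de)^{1/2}\leq1/4$.
\end{proof}

\subsection{Heat kernel bounds}

\begin{lemma}\label{lem:seed}
There are $c_0,\beta\in(0,1/2)$ and $C_3\geq1$ such that for $t\geq2N^{2+\ve}$ and $n_0=\lceil C_3\sqrt t\,\rceil$ the set
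\[
\Gamma=\big\{x\in B(n_0):u(s,x)\geq c_0t^{-d/2}\text{ for all }s\in[(1-\beta)t,t]\big\}
\]
satisfies $\mu(\Gamma)\geq ct^{d/2}$. This uses only \eqref{eq:upper} and $\mu(B(n))\leq cn^d$ for $n\geq N$.
\end{lemma}

\begin{proof}
For $r\geq\sqrt t\geq1$ we have $\Psi(t,r)\geq(\log2)r/\sqrt t$. The CSRW does not explode, so summing \eqref{eq:upper} over dyadic annuli shows that $\sum_{B(n_0)}\mu u_t\geq3/4$ for large $C_3$. Let $\underline u=\min_{(1-\beta)t\leq s\leq t}u_s$. By \eqref{eq:time}, $\|u_t-\underline u\|\leq c\beta t^{-d/4}$. Hence $\sum_{B(n_0)}\mu\underline u\geq1/2$ for small $\beta$. For small $c_0$, the points outside $\Gamma$ contribute at most $1/4$ to this sum. Since $\underline u\leq c_1t^{-d/2}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\Gamma$ from Lemma~\ref{lem:seed}, and let $\alpha$ be its density in $B(n_0)$. Since $\mu\nu\geq1$, we have $\nu_{n_0}^{**}\geq\|\nu\|_{1,B(n_0)}\geq1/K$. By \eqref{eq:CS} and \eqref{eq:IJ}, $c\leq\alpha\mu_{n_0}^{**}(\alpha)\leq K\Phi(\alpha)$. Thus $\alpha\geq c$.

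Let $U=t^{d/2}u/c_0$ and $\la\geq2/(\beta t)$, and define
\[
m(x)=1\wedge\min_{(1-\beta)t\leq s\leq t}\me^{\la(t-s)}\big(U(s,x)+\me^{-\beta\la t}\big).
\]
Then $\cL m\leq\la m$ on $V$. This is clear where $m(x)=1$. If $m(x)<1$, the minimum is attained at some $s>(1-\beta)t$, and there $\partial_sU(s,x)\leq\la(U(s,x)+\me^{-\beta\la t})$. As in Lemma~\ref{lem:runmax},
\[
\cL m(x)\leq\me^{\la(t-s)}\cL U(s,\cdot)(x)\leq\la m(x).
\]
The function $f=-\log m$ vanishes on $\Gamma$ and satisfies $0\leq f\leq\beta\la t$. Since $m\leq U(t,\cdot)+\me^{-\beta\la t}$ and $\beta\la t\geq2$,
\begin{equation}\label{eq:conclude}
f(y)\leq\beta\la t/2\quad\Longrightarrow\quad u(t,y)\geq c_0t^{-d/2}\me^{-\beta\la t}.
\end{equation}

For $n\geq n_0$ we have $n\sqrt\la\geq1$, so \eqref{eq:poincare} and \eqref{eq:gradlog} give $\|f-(f)_{B(n)}\|_{1,B(n)}\leq cn\sqrt\la$. As $\alpha\geq c$, it follows that $(f)_{B(n_0)}\leq cn_0\sqrt\la$. It also follows that $|(f)_{B(2n)}-(f)_{B(n)}|\leq cn\sqrt\la$. Summing, we find
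\begin{equation}\label{eq:avg}
\|f\|_{1,B(n)}\leq cn\sqrt\la,\qquad n=2^jn_0,\ j\geq0.
\end{equation}

(i) For $|y|\leq M\sqrt t$, Lemma~\ref{lem:linear} and \eqref{eq:avg} give
\[
f(y)\leq c(M)\big(\de^{-1}\sqrt{\la t}+\Phi(\de)\la t\big).
\]
Choose first $\de$ small and then $\la t$ large, both depending on $M$, and apply \eqref{eq:conclude}.

(ii) Let $W(n)=\max_{B(n)}f$. Lemma~\ref{lem:sqrt} and \eqref{eq:avg} give $W(n)\leq cn\sqrt\la+W(2n)/4$ for $n=2^jn_0$. Since $f$ is bounded, iteration yields $W(n)\leq cn\sqrt\la$. Hence $f(y)\leq c\sqrt\la\,(|y|+\sqrt t)$ for all $y$. Taking for $\sqrt\la$ a large multiple of $(|y|+\sqrt t)/t$, we obtain from \eqref{eq:conclude}
\begin{equation}\label{eq:gauss}
u(t,y)\geq c\,t^{-d/2}\exp\big(-C_4|y|^2/t\big),\qquad y\in V.
\end{equation}
This proves \eqref{eq:lower} for $|y|\leq t$.

Finally let $R=|y|>t$. Decomposing according to the number of jumps, we have $u(s,y)=\sum_k\me^{-s}s^k\pi_k/k!$ with $0\leq\pi_k\leq1/\mu(o)\leq cR^d$. By \eqref{eq:gauss} at time $R$, $u(R,y)\geq\me^{-cR}$. For large $C_5$, the Poisson tail bound shows that the terms with $k>C_5R$ contribute at most half of $u(R,y)$. Comparing the remaining terms at times $t$ and $R$ gives $u(t,y)\geq\frac12(t/R)^{C_5R}\me^{-cR}$, which implies \eqref{eq:lower}.
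\end{proof}

\section{Optimality of the conditions}\label{sec:sharp}

Here we prove Theorem~\ref{thm:sharp} and Corollary~\ref{cor:moments}. Under any $\prob\in\mathcal P(F)$, a union bound gives $\mu(0)^*(s)\leq2d\,\xi^*(s/2d)$ and $\nu(0)^*(s)\leq2d\,(\xi^{-1})^*(s/2d)$. So the positive statements in (i) and (ii) follow from Lemma~\ref{lem:ergodic} and Theorems~\ref{thm:upper} and~\ref{thm:lower}.

For (iii), note that $\Lambda=\xi^*(\xi^{-1})^*$ almost everywhere. By Chebyshev's integral inequality, for almost every $s$,
\[
\Lambda(s)\leq\xi^{**}(s)(\xi^{-1})^*(s)\leq\xi^{**}(s)(\xi^{-1})^{**}(s)\leq\frac1s\int_0^s\Lambda\leq\sum_{k\geq1}2^{-k}\Lambda(2^{-k}s).
\]
Multiply by $s^{2/d}$, raise to the power $\alpha\in\{1/2,1\}$, and integrate against $\md s/s$. Since $\sum_k2^{-k\alpha(1-2/d)}<\infty$ for $d\geq3$, part (iii) follows. It remains to construct the counterexamples.

\subsection{Construction of the environment}
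Let $s_j=2^{-d(j+1)}$. For each level $i\geq i_0$ we will specify an integer $m_i\geq3$, depending only on $i$, $d$ and $F$. Given these, choose increasing primes $L_i$, and let $\ell_i$ be the power of two in $(2^{-i-1}L_i,2^{-i}L_i]$. We take the primes so large that $\ell_i$ increases and
\begin{equation}\label{eq:L}
2^{-m_i}\ell_i\geq64,\qquad L_i\geq\Lambda(s_{m_i+1}),\qquad(2d)^{m_i}\leq\me^{\sqrt{L_i}}.
\end{equation}
We often omit the index $i$, and we write $r_j=2^{-j}\ell$.

A \emph{trap} of level $i$ with centre $z$ consists of the shells
\[
\cA_j=\{x:r_{j+1}<|x-z|_\infty\leq r_j\},\qquad0\leq j\leq m.
\]
It carries independent variables $U_j$, uniform on $(s_{j+1},s_j)$. To an edge $\{x,x+e_k\}\subset\cA_j$ it proposes the label $1-U_j$ if $(x-z)_k$ is even, and the label $U_j$ otherwise. We call these edges \emph{strong} and \emph{weak}, respectively.

Place traps of level $i$ at all points of $z_i+L_i\bbZ^d$, where $z_i$ is uniform on $\{0,\dots,L_i-1\}^d$. All these random variables are independent. A given edge lies in the $j$-th shell of a trap of level $i$ with probability at most $(3r_j/L)^d\leq6^d2^{-di}s_j$. So it receives finitely many proposals almost surely, and it accepts the one of highest level. The resulting sub-probability law of its label has density at most $2\cdot6^d\sum_{i\geq i_0}2^{-di}$, which is less than $1/2$ for large $i_0$. We may therefore give the remaining edges independent labels, with a law depending only on their direction, so that every label is uniform on $(0,1)$. Let $\om(e)$ be the value of $Q$ at the label of $e$.

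Each $\om(e)$ has law $F$. The shifts act ergodically on $\prod_i(\bbZ/L_i\bbZ)^d$, by the Chinese remainder theorem. The environment is a factor of the product of this system with an i.i.d.\ field, so its law belongs to $\mathcal P(F)$.

Consider the trap of level $i$ centred at $y=z_i+(L_i,\dots,L_i)$. It meets a trap of level $k>i$ with probability at most $5^d2^{-dk}$. By the Borel--Cantelli lemma, almost surely all its proposals are accepted for all large $i$. Fix such an environment and such an $i$. The weak and strong conductances in $\cA_j$ satisfy
\[
a_j=Q(U_j)\leq Q(s_j),\qquad b_j=Q(1-U_j)\geq Q(1-s_j),
\]
and $\Lambda_j=b_j/a_j$ lies between $\Lambda(s_j)\geq1$ and $\Lambda(s_{j+1})$. Put
\[
D=\{x:|x-y|_\infty<3\ell/4\},\qquad S=\{x:|x-y|_\infty=3\ell/4\}.
\]
Every point of $D$ is at distance at least $L/2$ from the origin.

\begin{lemma}\label{lem:trap}
We have
\[
\Mean_y[\tau_D]\geq c\ell^2\sum_{j=1}^m4^{-j}\Lambda(s_j),\qquad
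\Mean_y\big[\me^{-\tau_D/L}\big]\leq(2d)^m\exp\Big(-\frac\ell{32\sqrt L}\sum_{j=1}^m2^{-j}\Lambda(s_j)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Use coordinates centred at $y$. For $1\leq j\leq m$, let $T_j$ be the time the walk takes to move by $r_j/8$ in the maximum norm after its first visit to $\{|x|_\infty=3r_j/4\}$. These time intervals are disjoint and precede $\tau_D$. During the $j$-th one the walk sees only edges in $\cA_j$.

Define $h\colon\bbZ\to\bbR$ by $h(2k)=2k$ and $h(2k+1)=2k+2a_j/(a_j+b_j)$, and apply it to each coordinate of the walk. During the $j$-th interval, the displacement $M$ of the resulting process is a martingale with jumps of size at most $2$. Its predictable quadratic variation grows at rate $4a_jb_j/(a_j+b_j)^2\leq4/\Lambda_j$. At the end of the interval $|M|_\infty\geq r_j/8-2\geq r_j/16$. Hence the conditional mean of $T_j$ is at least $cr_j^2\Lambda_j$.

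Let $\vartheta=\frac12\sqrt{\Lambda_j/L}$, so that $\vartheta\leq1/2$ by \eqref{eq:L}. Since $\me^z\leq1+z+z^2$ for $|z|\leq1$, the process $\me^{-t/L}\sum_{k=1}^d\cosh(\vartheta M_t^k)$ is a supermartingale up to $T_j$. So the conditional mean of $\me^{-T_j/L}$ is at most $2d\,\me^{-\vartheta r_j/16}$. The strong Markov property completes the proof.
\end{proof}

\subsection{Failure of the lower bound}
Suppose that the integral in Theorem~\ref{thm:sharp}(ii) diverges. Then $\sum_j2^{-j}\Lambda(s_j)^{1/2}=\infty$, and we choose $m_i$ so that the sum over $1\leq j\leq m_i$ is at least $64\,i\,2^i$. Let $t=L^{3/2}$. Since $0\notin D$, Lemma~\ref{lem:trap} and \eqref{eq:L} give
\[
\mu(0)\,q^\om(t,0,y)\leq\Prob_y[\tau_D\leq t]\leq\me^{t/L}\,\Mean_y\big[\me^{-\tau_D/L}\big]\leq\me^{-(i-2)\sqrt L}.
\]
On the other hand, $\Psi(t,|y|)\leq|y|^2/t\leq4d^2\sqrt L$. Letting $i\to\infty$, we see that \eqref{eq:lower} cannot hold eventually with any constants. \qed

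\subsection{Failure of the upper bound}
Suppose that $I(F)=\infty$. In dimension two we shall use the following observation twice. Let $g$ be a Green function of $\la-\cL$ with respect to $\mu$, with pole $z$, which tends to zero at infinity. Here either $\la>0$, or $\la=0$ and the walk is killed outside $D$. Let $\eta$ have finite support, contained in $D$ in the second case, and let $\eta=1$ on a box $\Delta=\{|x-z|_\infty\leq r\}$. Then there is a path from $z$ to $\{|x-z|_\infty=r\}$ along which
\begin{equation}\label{eq:path}
g\geq\frac{1-\la\sum_{x\in\Delta}\mu(x)g(x)}{\cE(\eta)+\la\|\eta\|^2}.
\end{equation}
Indeed, the $\la$-equilibrium measure of $\Delta$ has mass at most $\cE(\eta)+\la\|\eta\|^2$, it equals $\la\mu$ in the interior of $\Delta$, and it integrates $g$ to $1$. So \eqref{eq:path} holds at some boundary point. By the maximum principle, the set $\{g\geq a\}$, for $a>0$, is connected and contains $z$ if it is non-empty.

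\medskip\noindent\emph{Step 1: the traps can be made arbitrarily deep.}
We claim that $\Mean_y[\tau_D]\geq\ell^2\Sigma_m$ for a deterministic sequence $\Sigma_m\to\infty$. For $d\geq3$ this follows from Lemma~\ref{lem:trap} and part (iii).

Let $d=2$, use coordinates centred at $y$, and let $g$ be the Green function in $D$ with pole $y$. Let $[x]$ be obtained from $x$ by rounding each coordinate down to an even integer. Suppose that $\chi$ is Lipschitz and constant on each side of $[9/16,15/16]$. Then $\chi(|[x]|_\infty/r_l)$ varies only across weak edges of $\cA_l$, so its energy is at most $c(\chi)a_l$.

Fix $2\leq j<m$. First let $\chi$ decrease from $1$ to $0$, and form the convex combination of these functions over $1\leq l<j$ with weights proportional to $1/a_l$. By \eqref{eq:path}, $g\geq c\sum_{l=1}^{j-1}1/a_l$ along a path from the centre to $\{|x|_\infty=r_j\}$.

Next apply Lemma~\ref{lem:log}(i) to $g$, with a cut-off of the above form which is supported in $\cA_j$ and equals $1$ on $\{5r_j/8\leq|x|_\infty\leq7r_j/8\}$. All conductances in this annulus are at least $a_j$, so $\sum|\nabla\log g|^2\leq c$ there. Hence it contains a cycle $\{|x|_\infty=r\}$ on which $\sum|\nabla\log g|\leq c$. This cycle meets the path. By the minimum principle, $g\geq c\sum_{l=1}^{j-1}1/a_l$ inside it, and in particular on $\cA_{j+1}$. As $\mu(\cA_k)\geq cr_k^2b_k$, we obtain
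\[
\Mean_y[\tau_D]=\sum_x\mu(x)g(x)\geq c\ell^2\sum_{l\geq1}\frac1{Q(s_l)}\sum_{k=l+2}^m4^{-k}Q(1-s_k).
\]
Put $H(s)=s\xi^{**}(s)$, a concave function. For $m=\infty$ the inner sum is at least $cH(s_{l+1})\geq cH(s_{l-1})$. So the double sum tends to a limit not smaller than $c\int_0^{s_0}\xi^{**}(s)Q(s)^{-1}\md s=\infty$. This proves the claim.

We may therefore choose $m_i$ such that
\begin{equation}\label{eq:deep}
\cT:=\max_x\Mean_x[\tau_D]\quad\text{satisfies}\quad\Theta:=\cT/L^2\geq\exp\exp\big(i2^{di}\big).
\end{equation}
By the ergodic theorem, almost surely Assumption~\ref{ass:int}(i) holds and the variables $\mu_n$ are uniformly integrable. Suppose, for a contradiction, that \eqref{eq:upper} holds eventually for such an $\om$. From now on constants may depend on $\om$ but not on $i$, and $i$ is large. Put
\[
\la=1/\cT,\qquad g(x)=\int_0^\infty\me^{-\la t}q^\om(t,0,x)\,\md t.
\]
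Then $\cL g\leq\la g$, with equality away from the origin.

\medskip\noindent\emph{Step 2: an upper bound on $\min_Sg$.}
For $t\leq T$ we have $q^\om(t,0,x)\leq\me^Tq^\om(T,0,x)$. So \eqref{eq:upper} implies $q^\om(t,0,x)\leq c(|x|\vee\sqrt t)^{-d}$ for all $t>0$ and $x\neq0$. In particular, $g$ tends to zero at infinity.

Let $z\in D$ attain the maximum in \eqref{eq:deep}. By the Markov property, $\cT\leq\cT/2+\cT\,\Prob_z[\tau_D>\cT/2]$, so this probability is at least $1/2$. By optional stopping and Jensen's inequality, $\min_Dg\geq\me^{-1}\min_Sg$. Thus
\[
c\,\cT\min_Sg\leq\Mean_z\int_0^\infty\me^{-\la s}g(X_s)\,\md s=\int_0^\infty t\,\me^{-\la t}q^\om(t,0,z)\,\md t.
\]
On the right we use $q^\om(t,0,z)\leq c/t$ if $d=2$, and $q^\om(t,0,z)\leq cL^{3-d}t^{-3/2}$ if $d\geq3$. This gives
\begin{equation}\label{eq:minup}
\min_Sg\leq c\quad(d=2),\qquad\min_Sg\leq cL^{2-d}\Theta^{-1/2}\quad(d\geq3).
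\end{equation}

\medskip\noindent\emph{Step 3: a lower bound on $\min_Sg$.}
We first show that $g\geq g_0$ on a set of at least $cL^d$ points within distance $O(L)$ of the origin, where
\[
g_0=c\log\Theta\quad(d=2),\qquad g_0=cL^{2-d}\quad(d\geq3).
\]
For $d\geq3$ take the set $\Gamma$ of Lemma~\ref{lem:seed} with $t=L^2$. It has enough points by uniform integrability.

For $d=2$ apply \eqref{eq:path} with $\Delta=\{|x|_\infty\leq L\}$. Let $k=\lfloor\log_4\Theta\rfloor$, and let $\eta$ be the average over $0\leq j<k$ of the linear cut-offs between $|x|_\infty=2^jL$ and $|x|_\infty=2^{j+1}L$. Then $\cE(\eta)\leq c/k$ and $\la\|\eta\|^2\leq\la\sum\mu\eta\leq c/k$. Moreover,
\[
\la\sum_\Delta\mu g\leq c\la\int_0^\infty\me^{-\la t}\Big(1\wedge\frac{L^2}t\Big)\md t\leq\frac{c\log\Theta}\Theta\leq\frac12.
\]
So $g\geq c\log\Theta$ along a path from $0$ to the boundary of $\Delta$. By \eqref{eq:gradlog}, which uses only Assumption~\ref{ass:int}(i), we have $\sum|\nabla\log g|\leq c$ on at least half of the cycles $\{|x|_\infty=r\}$ with $L/2\leq r\leq L$. Their union is the required set.

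Now let $f=(\log(g_0/g))_+$. It vanishes on this set and satisfies $\cL f\geq-\la$. Apply \eqref{eq:poincare} and \eqref{eq:gradlog} on a ball of radius $O(L)$ containing both the set and the trap. They show that the sum of $f$ over this ball is at most $cL^d$. For $x\in S$, every edge meeting the ball of radius $\ell/8$ around $x$ has conductance in $[Q(s_1),Q(1-s_1)]$. So Lemma~\ref{lem:linear} applies on that ball with $\de=1$ and constants independent of $i$. It gives $f(x)\leq c(L/\ell)^d+c\la\ell^2\leq c2^{di}$. Therefore
\[
\min_Sg\geq g_0\exp\big(-c2^{di}\big).
\]
Together with \eqref{eq:minup} this yields $\log\Theta\leq c\exp(c2^{di})$ in every dimension. For large $i$ this contradicts \eqref{eq:deep}, and Theorem~\ref{thm:sharp} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
If $1/p+1/q<2/d$, both bounds follow from Remark~\ref{rem:pq} and the ergodic theorem. If $d=2$ and $1/p+1/q=1$, the inequalities of H\"older and Hardy give $I_1(\mu(0),\nu(0))\leq c\|\mu(0)\|_{L^p}\|\nu(0)\|_{L^q}$, so Lemma~\ref{lem:ergodic} applies.

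For the converse put $\phi(s)=s\log^{3/2}(1/s)$. Choose $F$ with $Q(1-s)=\phi(s)^{-1/p}$ and $Q(s)=\phi(s)^{1/q}$ for small $s$. Then $\xi\in L^p$ and $\xi^{-1}\in L^q$. If $1/p+1/q>2/d$, both integrals in Theorem~\ref{thm:sharp}(iii) diverge. If $1/p+1/q=2/d$, then $s^{2/d}\Lambda(s)=\log^{-3/d}(1/s)$ for small $s$. In that case the first integral diverges for $d\geq3$, and the second for all $d\geq2$. As $I(F)$ dominates the first integral in every dimension, Theorem~\ref{thm:sharp} provides the counterexamples.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:ergodic}}\label{app:ergodic}

We write $\mu,\nu$ for the random variables $\mu(0),\nu(0)$. For a function $Y$ of the environment, let $\langle Y\rangle_n$ be the average of its shifts over $B(n)$. By \eqref{eq:IJ} with $\de=1$, both $\mu$ and $\nu$ are integrable, so Assumption~\ref{ass:int}(i) holds by the ergodic theorem. We dominate the two functionals by ergodic averages.

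Let $\alpha(a)=\prob[\mu>a]$ and $\beta(b)=\prob[\nu>b]$. The layer cake formula gives
\[
I_\de(\mu,\nu)=\int_0^\infty\!\!\int_0^\infty\varphi\big(\alpha(a),\beta(b)\wedge\de\big)\,\md a\,\md b,\qquad
\varphi(\alpha,\beta)=\int_0^\beta s^{2/d-2}(\alpha\wedge s)\,\md s.
\]
The same formula holds for $I_\de(\mu_n,\nu_n)$, with $\alpha_n(a)=\langle\one_{\mu>a}\rangle_n$ and $\beta_n(b)=\langle\one_{\nu>b}\rangle_n$. Almost surely, pairs $(a,b)$ with $\alpha(a)\beta(b)=0$ do not contribute. The function $\varphi$ is non-decreasing in both arguments and homogeneous of degree $2/d\leq1$. Hence
\[
\varphi(\alpha_n,\beta_n\wedge\de)\leq\varphi(\alpha,\beta\wedge\de)\Big(1+\frac{\alpha_n}\alpha+\frac{\beta_n}\beta\Big).
\]
Integrating, we get $I_\de(\mu_n,\nu_n)\leq\langle Y_\de\rangle_n$ for some $Y_\de\geq0$ with $\mean[Y_\de]=3I_\de(\mu,\nu)$.

For the second functional put
\[
G_s=\frac{\mu^*(s)+s^{-1}(\mu-\mu^*(s))_+}{\mu^{**}(s)}.
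\]
Then $\mean[G_s]=1$ and $\mu_n^{**}(s)\leq\mu^{**}(s)\langle G_s\rangle_n$. Define $G_s'$ from $\nu$ in the same way. Then
\[
\big(\mu_n^{**}(s)\nu_n^{**}(s)\big)^{1/2}\leq\tfrac12\big(\mu^{**}(s)\nu^{**}(s)\big)^{1/2}\langle G_s+G_s'\rangle_n.
\]
So $J_\de(\mu_n,\nu_n)\leq\langle Y_\de\rangle_n$ for some $Y_\de\geq0$ with $\mean[Y_\de]=J_\de(\mu,\nu)$.

In either case $\mean[Y_\de]\to0$ as $\de\to0$. Choose $1=\de_0>\de_1>\dots\to0$ with $\mean[Y_{\de_k}]\leq4^{-k}$ for $k\geq1$, and let $Y=\sum_{k\geq0}2^kY_{\de_k}$. This variable is integrable, so almost surely $\langle Y\rangle_n\leq2\mean[Y]$ for all $n\geq N(\om)$. For these $n$ and all $\de\leq\de_k$, the functional in question is at most $2^{1-k}\mean[Y]$. This provides a deterministic $\Phi$. \qed

\section{Technical estimates}

\begin{lemma}
\begin{enumerate}[(i)]
\item For $a,b\geq0$ and $g\in\bbR$,
\begin{equation}\label{eq:el1}
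a^2(\me^g-1)+b^2(\me^{-g}-1)\geq\tfrac12(a\wedge b)^2g^2-2(a-b)^2.
\end{equation}
\item For $a\geq b\geq0$, $L\geq0$ and $g\geq a-b-L$,
\begin{equation}\label{eq:el2}
(a\wedge1)(\me^g-1)+(b\wedge1)(\me^{-g}-1)\geq\tfrac18(a-b)^2-3L^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry we may assume $g>0$. The left-hand side is $(1-\me^{-g})(a^2\me^g-b^2)$. Young's inequality gives $b^2\leq\me^{g/2}a^2+(a-b)^2/(1-\me^{-g/2})$. So the left-hand side is at least
\[
2\sinh(g/2)(\me^{g/2}-1)a^2-(1+\me^{-g/2})(a-b)^2\geq\tfrac12a^2g^2-2(a-b)^2.
\]

(ii) With $a'=a\wedge1$ and $b'=b\wedge1$, the left-hand side equals
\[
2b'(\cosh g-1)+(a'-b')(\me^g-1).
\]
If $a-b\leq2L$, this is at least $-(a-b)L\geq-2L^2$, which suffices. Otherwise $g\geq(a-b)/2>0$. If $a\leq1$, the second term is then at least $(a-b)^2/2$. If $a>1$, the sum is at least $b'g^2+(1-b')g^2/2\geq(a-b)^2/8$.
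\end{proof}

\end{document}
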